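# Short proofs of Marciszewski's theorems on Eberlein compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the main results of W. Marciszewski's paper *On two problems concerning Eberlein compacta*. We obtain closed zero-dimensional subspaces of Eberlein and Corson compacta by making the set of values at each coordinate nowhere dense. We treat continuous images of compact subsets of $\sigma_n(\Gamma)$ by counting the subsets of an $n$-element set, without Banach space theory. The simpler arguments give stronger statements and lead to answers to two problems from that paper.

## 1. Introduction

Compact spaces are Hausdorff, and $w(K)$ is the weight of $K$. A compact space is *Corson* if it embeds in
$$\Sigma(\Gamma)=\{x\in\mathbb R^\Gamma:\operatorname{supp}x\text{ is countable}\}$$
for some set $\Gamma$. It is *Eberlein* if it embeds in some $c_0(\Gamma)\subseteq\Sigma(\Gamma)$. Both sets carry the product topology. By the Amir–Lindenstrauss theorem [1], Eberlein compacta are exactly the weakly compact subsets of Banach spaces, up to homeomorphism.

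Let $\sigma_n(\Gamma)\subseteq 2^\Gamma$ be the compact space of subsets of $\Gamma$ with at most $n$ elements. Let $\mathcal{EC}_n$ be the class of compacta that embed in some $\sigma_n(\Gamma)$. As usual, $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.

### Known results

Marciszewski's paper [5] has three main results. We use the numbering of its arXiv version.

**(M1)** [5, Theorem 4.13]. *If $n\ge1$ and $\mathfrak b>\omega_n$, then every Corson compactum $K$ with $w(K)>\omega_1$ has a closed zero-dimensional subspace of weight $\min(w(K),\omega_n)$.* In particular, it is consistent that every Eberlein compactum of weight $>\omega_1$ has a nonmetrizable closed zero-dimensional subspace.

**(M2)** [5, Theorem 3.3]. *For each $n$ there is a least integer $k(n)$ such that all continuous images of members of $\mathcal{EC}_n$ belong to $\mathcal{EC}_{k(n)}$.* Moreover, $k(2)=3$ [5, Example 3.4 and Theorem 3.5].

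**(M3)** [5, Example 4.7 and Corollary 4.8]. *If there is a Luzin set, then some nonmetrizable Eberlein compactum has no nonmetrizable closed zero-dimensional subspace.* The general form is stated in Section 5.

I know of no proofs of these results other than the original ones.

Problem 4.17 of [5] asks whether, consistently, every Eberlein compactum of weight $\omega_1$ has a closed zero-dimensional subspace of weight $\omega_1$. Under $\mathfrak b>\omega_1$, this was proved for a subclass in [5, Theorem 4.15]. Marciszewski, Plebanek and Zakrzewski extended it to compact subsets of $\sigma$-products of metrizable compacta [6, Theorem 5.10].

Problem 3.8 of [5] asks for the value of $k(n)$. The best bound I know is Plebanek's $k(n)\le(2^n-1)k(n-1)+1$, reported in [5].

### What is new

**Theorem A.** *Let $\mu<\mathfrak b$ be a cardinal of uncountable cofinality, and let $K$ be compact with $w(K)\ge\mu$. Suppose that either*

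*(a) $K$ is Eberlein, or*

*(b) $K$ is Corson, $w(K)\ge\omega_2$ and $\mu<\omega_\omega$.*

*Then $K$ has a closed zero-dimensional subspace of weight $\mu$.*

Part (b) with $\mu=\min(w(K),\omega_n)$ is (M1). Part (a) with $\mu=\omega_1$ answers Problem 4.17 positively.

**Theorem B.** *Every continuous image of a member of $\mathcal{EC}_n$ belongs to $\mathcal{EC}_{2^n-1}$.*

Section 4 shows that this bound is optimal. Thus $k(n)=2^n-1$, which gives all of (M2) and answers Problem 3.8.

### Comparison with the original proofs

The proof of (M1) in [5] first establishes a weak $\Delta$-system lemma by analysing order types of supports. It then uses $\mathfrak b\le\operatorname{non}(\mathcal M)$ and a bounding argument to make a projection zero-dimensional. Finally, it identifies the fibres of that projection and applies the theorem on dimension-lowering mappings.

Our subspace lies in a product of nowhere dense subsets of the line, so meager sets, fibres and the dimension-lowering theorem are not needed. For Eberlein compacta the $\Delta$-system argument disappears as well, because we look only at the *range* of each vector. For Corson compacta we keep the idea of thinning out the supports, which [5] credits to Plebanek. We do it by the standard pressing-down method, followed by the pigeonhole step of [5, Lemma 4.11]. The idea of using $\mathfrak b$ is also from [5].

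The proof of (M2) in [5] is by contradiction and gives no bound. It rests on the theorem of [4] that $K\in\bigcup_n\mathcal{EC}_n$ if and only if $C(K)$ embeds isomorphically in some Banach space $c_0(\Gamma)$. The case $n=2$ requires a separate analysis of irreducible maps and Cantor–Bendixson derivatives. We replace both arguments by one explicit embedding.

The construction for (M3) is already short. We include it for completeness and claim no novelty for it. No result of [4], [5] or [6] is used in our proofs.

## 2. Proof of Theorem A

**Lemma.** *Let $T$ be a set whose cardinality $\mu<\mathfrak b$ has uncountable cofinality, and let $B$ be countable. For $\alpha\in T$ and $\gamma\in B$, let $R(\alpha,\gamma)\subseteq\mathbb R$ have no nonzero accumulation point. Then there is $S\subseteq T$ of size $\mu$ such that $\bigcup_{\alpha\in S}R(\alpha,\gamma)$ is nowhere dense for every $\gamma\in B$.*

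*Proof.* Let $\mathcal I$ be the family of intervals $[p,q]$ with $p<q$ rational and $0\notin[p,q]$. Inside each $I\in\mathcal I$ fix pairwise disjoint nonempty open intervals $I_0,I_1,\dots$. Each set $R(\alpha,\gamma)\cap I$ is finite, so there are functions $f_\alpha:B\times\mathcal I\to\omega$ with
$$R(\alpha,\gamma)\cap I_k=\emptyset\quad\text{whenever }k\ge f_\alpha(\gamma,I).$$

Since $B\times\mathcal I$ is countable and $\mu<\mathfrak b$, a single function $g$ dominates each $f_\alpha$ at all but finitely many places. Thus each $\max(f_\alpha,g)$ is one of the countably many finite modifications of $g$. So it equals the same function $h$ for all $\alpha$ in some set $S$ of size $\mu$.

Now every $I\in\mathcal I$ has an open subinterval, namely $I_{h(\gamma,I)}$, that misses $\bigcup_{\alpha\in S}R(\alpha,\gamma)$. ∎

*Proof of Theorem A.* In case (a), let $K\subseteq c_0(\Gamma)$ and $\kappa=\mu$. In case (b), let $K\subseteq\Sigma(\Gamma)$ and $\kappa=\max(\mu,\omega_2)$. Since $w(K)\ge\kappa$, at least $\kappa$ coordinates do not vanish identically on $K$. For $\alpha<\kappa$, choose distinct $\gamma_\alpha\in\Gamma$ and points $x_\alpha\in K$ with $x_\alpha(\gamma_\alpha)\ne0$. Put $A_\alpha=\operatorname{supp}x_\alpha$.

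It suffices to find $S\subseteq\kappa$ of size $\mu$ such that
$$\{x_\alpha(\gamma):\alpha\in S\}\text{ is nowhere dense in }\mathbb R\text{ for every }\gamma\in\Gamma.\tag{1}$$

Indeed, let $L\subseteq K$ be the closure of $\{x_\alpha:\alpha\in S\}$. By (1), $L$ lies in a product of closed nowhere dense subsets of $\mathbb R$, so it is zero-dimensional. All its points are supported in $\bigcup_{\alpha\in S}A_\alpha$, so $w(L)\le\mu$. The supports of the points of any dense subset of $L$ are countable and cover $\{\gamma_\alpha:\alpha\in S\}$, so $w(L)\ge\mu$.

**(a)** The range of $x_\alpha\in c_0(\Gamma)$ has no nonzero accumulation point. Apply the Lemma to these ranges, with $B$ a singleton. It gives $S$ such that the union of the ranges of the $x_\alpha$, $\alpha\in S$, is nowhere dense. This implies (1).

**(b)** Here $\kappa=\omega_m$ with $2\le m<\omega$. Identify the set $\bigcup_{\alpha<\kappa}A_\alpha$, which has size $\kappa$, with $\kappa$. On the stationary set of $\alpha<\kappa$ of cofinality $\omega_1$ we have $\sup(A_\alpha\cap\alpha)<\alpha$. By Fodor's pressing-down lemma, there is $B\subseteq\kappa$ with $|B|<\kappa$ such that
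$$A_\alpha\cap\alpha\subseteq B\quad\text{for }\kappa\text{ many }\alpha.\tag{2}$$

Take such a $B$ of least cardinality. Then $B$ is countable. Otherwise, well-order it in type $\omega_j$, where $1\le j<m$. Every countable subset of $B$ lies in one of its $\omega_j$ proper initial segments. Since $\kappa$ is regular, one of these smaller sets satisfies (2), a contradiction.

From the indices in (2), recursively select a set $T$ of size $\mu$ such that $A_\alpha\subseteq\beta$ whenever $\alpha<\beta$ are in $T$. This is possible because $\kappa$ is regular. For such $\alpha<\beta$ we have $A_\alpha\cap A_\beta\subseteq\beta\cap A_\beta\subseteq B$. So at each coordinate outside $B$, at most one $x_\alpha$ with $\alpha\in T$ is nonzero, and (1) holds there for every $S\subseteq T$. The Lemma, applied to $R(\alpha,\gamma)=\{x_\alpha(\gamma)\}$, gives $S\subseteq T$ of size $\mu$ for which (1) also holds on $B$. ∎

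**Remark.** In (b), the hypothesis $\mu<\mathfrak b$ can be weakened to $\mu<\operatorname{non}(\mathcal M)$, the least size of a nonmeager set of reals. Let $f_\alpha(\gamma,I)$ be the $k$ with $x_\alpha(\gamma)\in I_k$, or $0$ if there is none. By the Bartoszyński–Miller theorem [2, §2.4], for any family of fewer than $\operatorname{non}(\mathcal M)$ functions in $\omega^\omega$, some $g$ agrees with each of them at only finitely many places. In the proof of the Lemma, replace $\max(f_\alpha,g)$ by the function obtained from $g$ by adding $1$ wherever $g=f_\alpha$. Nothing else changes.

## 3. Proof of Theorem B

Let $K\subseteq\sigma_n(\Gamma)$ be compact, and let $\varphi:K\to L$ be a continuous surjection onto a Hausdorff space. For each $y\in L$, choose a set $a_y\in\varphi^{-1}(y)$ of least cardinality. Extending a definition used for $n=2$ in [5], put
$$W_y=\{b\in K: a\subseteq b\text{ for some }a\in\varphi^{-1}(y)\}.$$
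This set is open and contains $\varphi^{-1}(y)$. Since $\varphi$ is closed, $O_y=L\setminus\varphi[K\setminus W_y]$ is an open neighbourhood of $y$. If $z\in O_y$, then $a_z\in W_y$. That is,
$$z\in O_y\ \Longrightarrow\ y=\varphi(a)\text{ for some }a\in K\text{ with }a\subseteq a_z.\tag{3}$$
If also $z\ne y$, this inclusion is proper. Therefore
$$z\in O_y\setminus\{y\}\ \Longrightarrow\ |a_y|<|a_z|.\tag{4}$$

By (4), in any nonempty subset of $L$, a point $y$ with $|a_y|$ largest is isolated. So the compact space $L$ has no connected subset with more than one point, and hence is zero-dimensional. Choose clopen sets $U_y$ with $y\in U_y\subseteq O_y$, and define $e:L\to2^L$ by
$$e(z)=\{y\in L: a_y\ne\emptyset\text{ and }z\in U_y\}.$$

The map $e$ is continuous because the sets $U_y$ are clopen. By (3), every element of $e(z)$ is the image under $\varphi$ of a nonempty subset of $a_z$. Hence $|e(z)|\le2^n-1$.

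Finally, let $y\ne z$, say with $|a_y|\ge|a_z|$. Since $a_y\ne a_z$, the set $a_y$ is nonempty, and so $y\in e(y)$. By (4), $y\notin e(z)$. Thus $e$ is injective, and it embeds $L$ in $\sigma_{2^n-1}(L)$. ∎

## 4. The bound in Theorem B is optimal

This section is not needed for Theorems A and B. The case $n=2$ of the following statement is due to Marciszewski [5, Example 3.4].

**Proposition.** *For every $n\ge1$, some continuous image of a member of $\mathcal{EC}_n$ does not belong to $\mathcal{EC}_{2^n-2}$.*

*Proof.* Write $n=\{0,\dots,n-1\}$ and $\Gamma=\{(i,\xi):i<n,\ \xi<\omega_i\}$. Let $P\subseteq\sigma_n(\Gamma)$ be the closed set of those subsets of $\Gamma$ that are functions. Let $C$ be the finite set of all colourings of the nonempty subsets of $n$ by $0$ and $1$. For $c\in C$, define a continuous map $\varphi_c:P\to 2^{P\times2}$ by
$$\varphi_c(s)=\{(t,c(\operatorname{dom}t)):\emptyset\ne t\subseteq s\}.$$

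The compact set $K=\{s\times\{c\}:s\in P,\ c\in C\}\subseteq\sigma_n(\Gamma\times C)$ consists of finitely many copies of $P$, which meet only at $\emptyset$. Since $\varphi_c(\emptyset)=\emptyset$ for all $c$, the space $L=\bigcup_c\varphi_c[P]$ is a continuous image of $K$.

Let $e:L\to\sigma_k(\Delta)$ be an embedding, and put $e_c=e\circ\varphi_c$. We show that $k\ge2^n-1$.

*Choosing a function $s$.* By continuity, for $r\in P$, $c\in C$ and $d\in\Delta$, there is a finite set $F(r,c,d)\subseteq\Gamma$ such that
$$d\in e_c(r')\iff d\in e_c(r)$$
whenever $r\subseteq r'\in P$ and $r'\setminus r$ misses $F(r,c,d)$. For $t\in P$, define the finite set
$$G(t)=\bigcup\{F(r,c,d):r\subseteq t,\ c\in C,\ d\in e_c(t)\}.$$

As in Kuratowski's free set theorem [3], choose $s(n-1),\dots,s(0)$ in this order. At stage $i$, fewer than $\omega_i$ functions $t\in P$ are undefined at $i$ and agree with $s$ on the part of their domain above $i$. Choose $s(i)<\omega_i$ with $(i,s(i))\notin G(t)$ for all these $t$. In the end, $s\setminus t$ misses $G(t)$ for every $t\subseteq s$.

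For $u\subseteq n$, put $E_c(u)=e_c(s|_u)$. Taking $t=s|_u$, $r=s|_{u\cap v}$ and $r'=s|_v$ gives
$$E_c(u)\cap E_c(v)=E_c(u)\cap E_c(u\cap v)\qquad(u,v\subseteq n).\tag{5}$$
In particular, $u\subseteq v$ implies $E_c(u)\subseteq E_c(v)$.

*Choosing a colouring $c$.* The set $E_c(u)$ depends only on the colours of the nonempty subsets of $u$. Define $c(u)$ by recursion on $|u|\ge1$. The two possible values of $c(u)$ give different points $\varphi_c(s|_u)$, and hence different sets $E_c(u)$. Both sets contain $\bigcup_{v\subsetneq u}E_c(v)$, which is already determined. So we can choose $c(u)$ for which there is an element
$$d_u\in E_c(u)\setminus\bigcup_{v\subsetneq u}E_c(v).$$

If $d_u=d_v$, then this element lies in $E_c(u\cap v)$ by (5), which forces $u=u\cap v=v$. Thus $E_c(n)$ contains $2^n-1$ distinct elements $d_u$, and $k\ge2^n-1$. ∎

## 5. Marciszewski's example

The general form of (M3) is as follows.

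**Example** [5, Example 4.7]. *Let $\kappa\le\lambda$ be uncountable cardinals. Suppose that some $X\subseteq\mathbb R$ of size $\lambda$ meets every meager set in fewer than $\kappa$ points. Then for each $d\in\{0,1,\dots,\infty\}$ there is an Eberlein compactum of weight $\lambda$ all of whose closed subspaces of weight at least $\kappa$ have covering dimension $d$.*

*Proof.* For $d=0$, take $\sigma_1(\lambda)$. Otherwise let $Q=[0,1]^d$, the Hilbert cube if $d=\infty$. Both $\mathbb R$ and $Q$ contain dense $G_\delta$ copies of the irrationals, so we may assume that $X$ lies in $Q$ and has the stated property there. Put
$$K=(Q\times\{\emptyset\})\cup\{(x,\{x\}):x\in X\}.$$
This is a closed subspace of the $d$-dimensional Eberlein compactum $Q\times\sigma_1(X)$. It has $\lambda$ isolated points, so its weight is $\lambda$.

Let $L\subseteq K$ be closed with $w(L)\ge\kappa$, and put $Y=\{x:(x,\{x\})\in L\}$. Since $L\subseteq Q\times\sigma_1(Y)$, we have $|Y|\ge\kappa$. Hence the closure of $Y$ contains a nonempty open set $U\subseteq Q$. Each point of $U$ is a limit of distinct points of $Y$, so $U\times\{\emptyset\}\subseteq L$. Thus $L$ contains a copy of $Q$, and $\dim L=d$. ∎

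Luzin sets exist under CH, and $\mathfrak b>\omega_1$ holds under $\mathrm{MA}+\neg\mathrm{CH}$. So this example and Theorem A(a) give the following.

**Corollary.** *The statement "every nonmetrizable Eberlein compactum has a nonmetrizable closed zero-dimensional subspace" is independent of ZFC.*
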